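# Limits to the Suppression of Large Fluctuations in Regulated Networks of $\cdot/G/\infty$ Queues, with a Biological Application

Claude

*Autonomous unpublished manuscript*

## Abstract

We study networks of infinite-server queues in which each arrival rate is an arbitrary function of the other queue lengths. The queues represent molecular species that regulate one another's synthesis. For a broad class of lifetime distributions, we prove that no such regulation can improve the large deviations exponent by more than a factor determined by the lifetimes alone. For lifetimes with mean $\tau$ and a smooth decreasing hazard rate $h$, the best possible factor is $\tau h(0+)$, up to an absolute constant, and two species suffice to attain it. The variance trade-off of Yan, Hilfinger, Vinnicombe and Paulsson, recently proved for exponential lifetimes, fails for every other mixture of exponentials. We also disprove their conjecture that at most one species in a feedback ring can have sub-Poissonian variance.

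## 1 Introduction

A cell has to keep the copy numbers of its RNA and protein molecules close to their working levels, although the molecules are made and destroyed at random. Its main tool is regulation, whereby the abundance of one species alters the rate at which another is made. This paper asks how much regulation can achieve.

Dean, Ganesh and Crane [6] modelled each species as an infinite-server queue, with syntheses as arrivals and lifetimes as service times. They argued that lifetimes need not be exponential, and might for instance be mixtures of exponentials. They also argued that the fluctuations which harm a cell are the rare, large ones. They proved large deviation principles for feed-forward tandems of such queues, and left the analysis of regulation open.

The known limits on regulation concern variances. Without regulation, each copy number is Poisson, so its *Fano factor* (variance divided by mean) equals 1. Yan, Hilfinger, Vinnicombe and Paulsson [16] conjectured that species which regulate one another, but not themselves, cannot all have Fano factors below 1. For exponential lifetimes and molecules made one at a time, this was established by Ripsman, Kell and Hilfinger [13] and made rigorous by Anderson [1].

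A lower bound on the variance says nothing about rare events, since a distribution can be supported within one standard deviation of its mean. With unbounded rates and arbitrarily many species, it is not even clear that a large deviations exponent must be finite. Nor does the theorem of [1, 13] cover other lifetimes. We address both questions, without any linear or diffusion approximation.

Section 2 describes the model and states the results. The lower bounds are proved in Section 3, and the networks that suppress noise are analysed in Section 4.

## 2 Model and Results

There are $N$ species. Species $i$ is described by a point process $\mathcal A_i$ on $\mathbb R\times(0,\infty)$, in which a point $(s,y)$ is a molecule born at time $s$ with lifetime $y$. Its copy number is
$$X_i(t)=\mathcal A_i(\{(s,y):s\le t<s+y\}),$$
and we write $X=X(0)$. Its production rate is a function $f_i:\mathbb Z_+^N\to[0,\infty)$.

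The lifetime law $F_i$ has mean $\tau_i$, tail $\bar F_i$, density $g_i$, hazard rate $h_i=g_i/\bar F_i$ and renewal density $u_i=\sum_{k\ge1}g_i^{*k}$. Functions of age are extended by zero to the negative half-line, and $\mathrm{TV}$ denotes total variation over $\mathbb R$. Functions of bounded variation are taken to be right continuous.

**Assumptions**

- **A1** The $\mathcal A_i$ are jointly stationary, with no simultaneous births. They have stochastic intensities $f_i(X(t-))\,dt\,F_i(dy)$ in the filtration they generate. Both $\tau_i$ and $\lambda_i=\mathbb Ef_i(X)$ are finite and positive.
- **A2** The function $f_i$ is non-decreasing in $x_i$. For example, it may not depend on $x_i$ at all.
- **A3** Each $h_i$ is bounded, and each $g_i$ has bounded variation.

No smoothness or growth condition is placed on the rates, and we assume nothing about the stability of a fluid limit. Some condition like A2 is necessary: a single species with rate $\kappa\mathbf 1\{x<n\}$ is an Erlang loss system, whose law concentrates at $n$ as $\kappa\to\infty$. Assumption A3 covers all phase-type laws, log-normal laws, and gamma laws with shape at least 1.

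The mean copy numbers are $m_i=\lambda_i\tau_i$. Put
$$\Gamma_i=\max\{\sup h_i,\ \mathrm{TV}(u_i)\},\qquad \Gamma=\max_i\Gamma_i,\qquad \chi^2=\sum_i\frac{(X_i-m_i)^2}{m_i}.$$
Under A3, $\Gamma$ is finite (Lemma 3.3). For exponential lifetimes, $\Gamma_i=1/\tau_i$. Let $J$ be the number of distinct laws among the $F_i$.

A *scaling family* is a sequence of networks indexed by $n$, satisfying A1 and A2 with fixed $N$ and $F_i$, such that $\min_i m_i\sim n$ and $\mathbb E\chi^4\le e^{o(n)}$. The last condition holds whenever the rates are bounded by a polynomial in $n$. Without regulation, $\mathbb P(\chi^2>\delta^2n)$ decays exponentially in $n$, with an exponent asymptotic to $\delta^2/2$ as $\delta\to0$. Our main result limits what regulation can do to this exponent.

**Theorem 2.1.** *There are absolute constants $c,C>0$ such that the following hold under A1–A3.*

*(a) If $\lambda_i\ge C\Gamma_i$ for all $i$, then $\operatorname{Var}(X_i)/m_i\ge c/(\tau_i\Gamma_i)$ for at least one $i$.*

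*(b) Let $Z_i=(X_i-m_i)\sqrt{\Gamma/\lambda_i}$. If $\sqrt N\le r\le c\sqrt{\min_i\lambda_i/(J\Gamma)}$, then*
$$\mathbb E\big[|Z|^2;\,|Z|>r\big]\ge e^{-CJr^2}.$$

*(c) Let $\Theta=\Gamma\max_i\tau_i$. For every scaling family and every $0<\delta<c/(\Theta\sqrt J)$,*
$$\liminf_{n\to\infty}\frac1n\log\mathbb P(\chi^2>\delta^2n)\ge-CJ\Theta\,\delta^2.$$

The constants depend neither on the rates nor on the number of species. To our knowledge, parts (b) and (c) are new even for exponential lifetimes.

The closest earlier result is the inequality $\sum_i\tau_i^{-1}(\operatorname{Var}(X_i)/m_i-1)\ge0$ of [1, 13]. It applies to exponential lifetimes, and for them it is sharper than (a). Anderson [2] showed that the trade-off extends to geometric bursts of production, but not to all burst laws. Lestas, Vinnicombe and Paulsson [11] bound the variance of one species in terms of the signalling rate of its controller. Second moments in networks with general lifetimes are studied in [5].

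Next, we show that the dependence on the lifetime law is real.

**Theorem 2.2.** *Let $F$ have finite mean $\tau$ and a non-increasing, locally absolutely continuous hazard rate $h$ on $(0,\infty)$. Put $h_0=h(0+)\in(0,\infty]$, and let $b>1/(\tau h_0)$. There is a scaling family of two species, both with lifetime law $F$, in which $f_1$ is a non-decreasing function of $x_2$ and $f_2$ is a non-increasing function of $x_1$, such that*
$$\limsup_{n\to\infty}\max_{i=1,2}\frac{\operatorname{Var}X_i}{m_i}\le b,\qquad \limsup_{n\to\infty}\frac1n\log\mathbb P(\chi^2>\delta^2n)\le-\frac{\delta^2}{2b}$$
*for all sufficiently small $\delta>0$.*

This network is an RNA–protein tandem in which the protein represses transcription. Since $\bar F(t)\ge e^{-h_0t}$, we have $\tau h_0>1$ unless $F$ is exponential. So every other law in this class, including every non-degenerate mixture of exponentials with finite mean, allows all species to be sub-Poissonian at once.

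To combine the two theorems, take the infimum and supremum below over all scaling families, with any number of species, in which every lifetime law is $F$:
$$v^*(F)=\inf\ \liminf_{n\to\infty}\max_i\frac{\operatorname{Var}X_i}{m_i},\qquad e^*(F)=\sup\ \limsup_{\delta\to0}\limsup_{n\to\infty}\frac{-2\log\mathbb P(\chi^2>\delta^2n)}{\delta^2n}.$$
For unregulated networks, both quantities being optimised equal 1.

**Corollary 2.3.** *There are absolute constants $c,C>0$ such that, for every $F$ as in Theorem 2.2,*
$$\frac c{\tau h_0}\le v^*(F)\le\frac1{\tau h_0},\qquad \tau h_0\le e^*(F)\le C\tau h_0 .$$

Thus, in this class, regulation can suppress all fluctuations by an arbitrarily large factor if and only if $h_0=\infty$. This happens for gamma and Weibull laws with shape less than 1. We do not determine the best constants. Our lower bounds also leave open the cases of large $\delta$, deterministic lifetimes, and unbounded increasing hazard rates.

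Finally, we turn to a tandem closed into a ring. On the basis of simulations with exponential lifetimes, it was conjectured in [16] that at most one species in a ring can be sub-Poissonian. The conjecture is listed as open in [13].

**Theorem 2.4.** *There is a network of four species with exponential lifetimes, in which $f_i$ depends only on $x_{i-1}$ (indices modulo 4), and in which two species have Fano factor strictly less than 1.*

Two of the rate functions in our example are not monotone. We do not know whether the conjecture holds for monotone rates.

## 3 Proof of Lower Bounds

The proof of Theorem 2.1 has two parts. First, we show that copy numbers can be tightly concentrated only if departure rates fluctuate strongly. Second, we show that departure rates cannot fluctuate much more than copy numbers do.

The first part uses the level-set method of Stampacchia and Talenti. That method was used in [3, 9] to bound exit times of diffusions uniformly over incompressible drifts. Here, A2 plays the role of incompressibility.

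We need two classical results. A hat denotes the Laplace transform.

**Theorem 3.1** (Loomis and Whitney [12]). *Let $A\subset\mathbb Z^N$ be finite, and let $A^{(i)}$ be its image when coordinate $i$ is deleted. Then $\prod_i|A^{(i)}|\ge|A|^{N-1}$.*

**Theorem 3.2** (Paley and Wiener; see [7, Chapter 2]). *If $k\in L^1(\mathbb R_+)$ and $1+\hat k(s)\ne0$ for $\operatorname{Re}s\ge0$, then $1/(1+\hat k)=1+\hat k_1$ for some $k_1\in L^1(\mathbb R_+)$.*

**Lemma 3.3.** *Under A1 and A3, $\Gamma_i<\infty$.*

*Proof.* Drop the index $i$. Let $G(s)=(1-\hat g(s))/s$ be the transform of $\bar F$. It has no zeros in $\operatorname{Re}s\ge0$. We have
$$s\hat u=\frac{\hat g}{G}=\frac{s\hat g+\hat g}{1-\hat g+G}.$$
The numerator is the transform of a finite signed measure. The denominator equals $(s+1)G$, so Theorem 3.2 applies to it. Hence $du$ is a finite signed measure. ∎

Let $D_i$ be the sum of $h_i(\text{age})$ over the molecules of species $i$ alive at time 0. Then $\mathbb ED_i=\lambda_i$. Let $\pi$ be the law of $X$, extended by zero to $\mathbb Z^N$. Put $d_i(x)=\mathbb E[D_i\mid X=x]$, with $d_i(x)=\lambda_i$ if $\pi(x)=0$.

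**Lemma 3.4.** *If $\phi:[0,1]\to\mathbb R$ is continuous, non-decreasing, and constant near 0, then*
$$\sum_i\sum_x\pi(x)d_i(x)\big[\phi(\pi(x-e_i))-\phi(\pi(x))\big]\ge0 .$$

*Proof.* While a molecule is alive, the evolution of the copy numbers does not depend on its lifetime. So $D_i$ is the departure intensity when lifetimes are revealed only as they end. By stationarity, the mean rate of change of the bounded function $\phi(\pi(X(t)))$ is zero. The displayed sum is the contribution of the departures, so it suffices to show that births contribute at most zero.

Let $\Phi(p)=\int_0^pq\,d\phi(q)\ge0$. Then $p\,(\phi(p')-\phi(p))\le\Phi(p')-\Phi(p)$ for all $p,p'$, and $\Phi\circ\pi$ has finite support. Hence the births of species $i$ contribute at most
$$\sum_{x\in\mathbb Z_+^N}f_i(x)\big[\Phi(\pi(x+e_i))-\Phi(\pi(x))\big]=\sum_{x\in\mathbb Z_+^N}\Phi(\pi(x))\big[f_i(x-e_i)\mathbf 1\{x_i\ge1\}-f_i(x)\big].$$
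This is non-positive by A2. ∎

The production rates have now disappeared from the problem. We shall use the inequality
$$b\Delta\le\beta(e^\Delta-1)+(b-\beta)^2/\beta\qquad(b\ge0,\ \beta>0,\ \Delta\in\mathbb R).\tag{1}$$
It holds because $\sup_\Delta\{b\Delta-\beta(e^\Delta-1)\}=b\log(b/\beta)-b+\beta$ and $\log y\le y-1$. For $t>0$, define
$$P(x)=\max\{\pi(x),t\},\qquad T(t)=\sum_x\min\{\pi(x),t\}.$$
The function $T$ is continuous and increases from 0 to 1.

Our first estimate, like the argument of [13], comes from the stationarity of the entropy.

**Proposition 3.5.** *If each $\sigma_i^2=\operatorname{Var}X_i$ is finite, then*
$$\sum_i\frac{\lambda_i}{(2\sigma_i+1)^2}\le114\sum_i\frac{\operatorname{Var}D_i}{\lambda_i}.$$

*Proof.* Put $a_i=2\sigma_i+1$ and $\theta_i=3/(32a_i)$. For $k\in\mathbb Z$, let $\zeta_i(k)$ be $\lambda_i(1-\theta_ik')$, where $k'$ is $(k-m_i)/a_i$ truncated to $[-1,1]$.

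Apply Lemma 3.4 with $\phi(p)=\log\max\{p,t\}$. Bound each term using (1), with $b=d_i(x)$, $\beta=\zeta_i(x_i)$ and $e^\Delta=P(x-e_i)/P(x)$. Note that
$$\pi(x)P(x-e_i)/P(x)\le\pi(x-e_i)+\min\{\pi(x),t\}.$$
Letting $t\to0$, we obtain
$$0\le\sum_i\Big(\mathbb E[\zeta_i(X_i+1)-\zeta_i(X_i)]+\mathbb E\frac{(d_i(X)-\zeta_i(X_i))^2}{\zeta_i(X_i)}\Big).$$
By Chebyshev's inequality, the first expectation is at most $-3\lambda_i\theta_i/(4a_i)$. The second is at most $4\operatorname{Var}(D_i)/\lambda_i+4\lambda_i\theta_i^2$. The two terms involving $\theta_i$ add up to $-9\lambda_i/(256a_i^2)$, which gives the claim. ∎

For the tails, we replace the variance by a norm that sees only the worst outcomes.

**Definition 3.6.** For a random vector $Y$ and $0<\alpha<1$, let
$$\|Y\|_\alpha^2=\sup\big\{\mathbb E[\rho|Y|^2]:\ 0\le\rho\le1/\alpha,\ \mathbb E\rho\le1\big\},$$
where the supremum is over random variables $\rho$.

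This is a supremum of $L^2$ seminorms, so Minkowski's inequality holds. It depends only on the law of $Y$, and conditional expectation does not increase it. The following are immediate from the definition:
$$\mathbb P(|Y|>\|Y\|_\alpha)\le\alpha,\qquad \mathbb E[|Y|^2;E]\le\alpha\|Y\|_\alpha^2\ \text{ if }\mathbb P(E)\le\alpha,\tag{2}$$
$$\|Y\|_\alpha^2\le r^2+\alpha^{-1}\mathbb E[|Y|^2;|Y|>r]\qquad(r\ge0).\tag{3}$$

From now on, we choose the unit of time so that $\Gamma=1$. Write $\lambda_*=\min_i\lambda_i$ and $V_i=(d_i(X)-\lambda_i)/\sqrt{\lambda_i}$.

**Proposition 3.7.** *Suppose that $\lambda_*\ge1$, $\alpha<1/2$, $r\ge\sqrt N$ and $0<\eta\le\sqrt{\lambda_*}/2$. If $\|Z\|_\alpha\le r$ and $\|V\|_\alpha\le\eta$, then*
$$\log\frac1{2\alpha}\le156\,\eta r .$$

*Proof.* Choose $t_0$ with $T(t_0)=2\alpha$. For $t\ge t_0$, define
$$\ell(x)=\log\frac{P(x)}t,\qquad w(x)=\frac{\pi(x)}{P(x)},\qquad S=\sum_x\ell(x),\qquad B=\sum_xw(x)=\frac{T(t)}t .$$
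The function $\ell$ has finite support, of size at most $B$. Put $\Delta_i(x)=\ell(x)-\ell(x-e_i)$ and $\beta_i(x)=d_i(x)/\lambda_i$.

*Step 1: a gradient bound.* Apply Lemma 3.4 with $\phi(p)=-1/\max\{p,t\}$. Since $\sum_{x\in\mathbb Z^N}\Delta_i(x)=0$, we get
$$\sum_i\lambda_i\sum_{x\in\mathbb Z^N}\big[\beta_iw(e^{\Delta_i}-1)-\Delta_i\big]\le0.\tag{4}$$

Let $0\le\theta\le1$, and suppose first that $\beta_i(x)\ge1/2$. By (1) with $b=1+\theta\operatorname{sgn}\Delta_i$,
$$\beta_i(e^{\Delta_i}-1)-\Delta_i\ge\theta|\Delta_i|-4\theta^2-4(\beta_i-1)^2.$$
If $w<1$, then $\ell(x)=0$ and $\Delta_i\le0$. So in all cases $-(1-w)\Delta_i\ge(1-w)\theta|\Delta_i|$. Hence the bracket in (4) is at least
$$\theta|\Delta_i|-4w\theta^2-4w(\beta_i-1)^2 .$$

Now suppose that $\beta_i(x)<1/2$. Considering the two signs of $\Delta_i$ shows that $w|e^{\Delta_i}-1|\le\pi(x)/t$. Replacing $\beta_i$ by 1 therefore changes the bracket by at most $\pi(x)/t\le4(\beta_i-1)^2\pi(x)/t$. So the bracket is at least
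$$\theta|\Delta_i|-4w\theta^2-4(\beta_i-1)^2\pi(x)/t .$$

Take $\theta=\eta/\sqrt{N\lambda_i}$ for species $i$. Let $E$ be the event that $\beta_i(X)<1/2$ for some $i$. Regarding $V$ as a function of $x$, we obtain from (4) that
$$\frac\eta{\sqrt N}\sum_i\sqrt{\lambda_i}\sum_x|\Delta_i|\le4\eta^2B+4\sum_xw|V|^2+\frac4t\,\mathbb E[|V|^2;E].$$
The probability measure $w/B$ has density at most $1/T(t)\le1/\alpha$ with respect to $\pi$, so $\sum_xw|V|^2\le\eta^2B$. On $E$ we have $|V|>\eta$, so (2) gives $\mathbb E[|V|^2;E]\le\alpha\eta^2\le tB\eta^2$. Thus the right-hand side is at most $12\eta^2B$.

*Step 2: isoperimetry.* Let $\Lambda=(\prod_i\lambda_i)^{1/(2N)}$. A level set $A=\{\ell>s\}$, with $s\ge0$, has at least $2|A^{(i)}|$ boundary edges in direction $i$. By Theorem 3.1 and the inequality of arithmetic and geometric means,
$$\sum_i2\sqrt{\lambda_i}\,|A^{(i)}|\ge2N\Lambda|A|^{1-1/N}\ge2N\Lambda B^{-1/N}|A| .$$
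Integrating over $s$ and using Step 1 gives
$$S\le\gamma B^{1+1/N},\qquad\text{where }\gamma=\frac{6\eta}{\sqrt N\Lambda}.\tag{5}$$

*Step 3: integration over $t$.* Both $S$ and $\log T$ are locally Lipschitz functions of $\log t$. Their derivatives are $-|\{\pi>t\}|$ and $|\{\pi>t\}|/B$ respectively, so $d\log T=-dS/B$. For large $t$, we have $T=1$ and $S=0$. Writing $S_0,B_0$ for the values at $t_0$, and using (5) twice,
$$\log\frac1{2\alpha}\le\int_0^{S_0}(\gamma/S)^{N/(N+1)}\,dS=(N+1)\gamma^{N/(N+1)}S_0^{1/(N+1)}\le(N+1)\gamma B_0^{1/N}.$$

Let $\mathcal B$ be the set of lattice points at which $|Z|\le r$. By (2), $2\alpha=T(t_0)\le t_0|\mathcal B|+\alpha$, so $B_0\le2|\mathcal B|$. The unit cubes centred at points of $\mathcal B$ lie in the ellipsoid $|Z|\le3r/2$, because $\lambda_*\ge1$ and $r\ge\sqrt N$. The unit ball in $\mathbb R^N$ has volume at most $(2\pi e/N)^{N/2}$. Hence $B_0^{1/N}\le13\Lambda r/\sqrt N$, and the claim follows. ∎

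We now turn to the second part of the proof. For a bounded kernel $\psi(a,y)$, integrable with respect to $da\,F_i(dy)$, and for an integrable function $z$, define
$$I_i(z)=\int_0^\infty z(a)f_i(X(-a))\,da,\qquad M_i(\psi)=\sum_{(s,y)\in\mathcal A_i,\ s\le0}\psi(-s,y)-I_i(F_i\psi),$$
where $F_i\psi(a)=\int\psi(a,y)F_i(dy)$. The $M_i$ are compensated point process integrals. They have mean zero, are uncorrelated for different $i$, and satisfy
$$\mathbb EM_i(\psi)^2=\lambda_i\int F_i(\psi^2)\,da,\qquad \mathbb E\exp\sum_i\Big\{M_i(\psi_i)-I_i\big(F_i(e^{\psi_i}-1-\psi_i)\big)\Big\}\le1.\tag{6}$$
These are the standard isometry and exponential supermartingale bound [10]. They extend from bounded time intervals to $(-\infty,0]$ by $L^2$ convergence and Fatou's lemma.

Let $\mathcal K$ be the class of functions $z$ of age with $\int|z|+\mathrm{TV}(z)\le1$. The next lemma recovers any such average of past production rates from past copy numbers.

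**Lemma 3.8.** *For $z\in\mathcal K$, there are a signed measure $\mu$ on $[0,\infty)$ of total variation at most 1, and a kernel $\psi$, both depending only on $z$ and $F_i$, such that*
$$I_i(z)-\lambda_i\!\int\! z=\int(X_i(-s)-m_i)\,\mu(ds)-M_i(\psi).$$
*Moreover, $|\psi|\le1$, and $v=F_i(\psi^2)$ satisfies $\int v\le2$ and $v/10\in\mathcal K$.*

*Proof.* Drop the index $i$, and put $U=z+z*u$. Then $\mathrm{TV}(U)\le\mathrm{TV}(z)+\mathrm{TV}(u)\int|z|\le1$, and $U=z+g*U$. Take $\mu=dU$ and $\psi(a,y)=U(a)-U(a-y)$.

A molecule born at time $-a$ with lifetime $y$ contributes $\psi(a,y)$ to $\int X(-s)\mu(ds)$. Also, $F\psi=U-g*U=z$. Hence $\int X(-s)\mu(ds)=I(z)+M(\psi)$, and subtracting the means gives the identity.

Expanding the square gives $v=g*U^2-U^2+2Uz$. Since $\int_0^Ag*U^2\le\int_0^AU^2$ for every $A$, we get $\int v\le2$. Finally, $\mathrm{TV}(v)\le2\mathrm{TV}(U^2)+2\mathrm{TV}(Uz)\le8$. ∎

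The departure intensity has a similar form:
$$D_i=I_i(g_i)+M_i(\psi),\qquad \psi(a,y)=h_i(a)\mathbf 1\{y>a\}.\tag{7}$$
Here $|\psi|\le1$ and $F_i(\psi^2)\le g_i$. As $g_i=u_i-g_i*u_i$, we also have $g_i/3\in\mathcal K$.

**Proposition 3.9.** *If $\mathbb E|Z|^2<\infty$ and $L:=N+\log(1/\alpha)\le\lambda_*/1600$, then*
$$\|V\|_\alpha\le7\sqrt J\,\|Z\|_\alpha+224\sqrt L .$$

*Proof.* Call a family of objects indexed by $i$ *admissible* if it depends on $i$ only through $F_i$. Let
$$R=\sup\Big\|\Big(\lambda_i^{-1/2}\big(I_i(z_i)-\lambda_i\textstyle\int z_i\big)\Big)_{i\le N}\Big\|_\alpha,$$
where the supremum is over admissible families $z_i\in\mathcal K$. By Lemma 3.8 and (6), these vectors are bounded in $L^2$, so $R<\infty$.

Consider kernels with $|\psi_i|\le1$ and $F_i(\psi_i^2)\le v_i$, where $(v_i/10)$ is an admissible family in $\mathcal K$. Let $\Xi_i=M_i(\psi_i)/\sqrt{\lambda_i}$. We claim that
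$$\|\Xi\|_\alpha\le28\sqrt L+R/2.\tag{8}$$
Put $W=\max_iI_i(v_i)/\lambda_i$, so that $\|W\|_\alpha\le10+10R/\sqrt{\lambda_*}$. Take a $\frac12$-net $\mathcal N$ of the unit sphere with at most $5^N$ points, and let
$$Q=\sum_{\omega\in\mathcal N}\exp\big(\sqrt L\,\omega\cdot\Xi-LW\big).$$
Apply (6) to the kernels $\sqrt{L/\lambda_i}\,\omega_i\psi_i$, using $e^x-1-x\le x^2$ for $|x|\le1$. This gives $\mathbb EQ\le5^N$. Hence $\mathbb P(\log Q>2L+s)\le\alpha e^{-s}$ for $s\ge0$, and so $\|\log^+Q\|_\alpha\le2L+\sqrt2\le4L$. Since
$$|\Xi|\le2\max_{\omega\in\mathcal N}\omega\cdot\Xi\le2\sqrt L\,W+\frac2{\sqrt L}\log^+Q,$$
the bound (8) follows.

Now apply Lemma 3.8 to an admissible family. The measure $\mu$ is the same for all species with a given lifetime law. Minkowski's inequality and stationarity, applied to each of these $J$ groups, show that the vector $(\int Z_i(-s)\mu_i(ds))_i$ has norm at most $\sqrt J\|Z\|_\alpha$. Together with (8), this gives $R\le\sqrt J\|Z\|_\alpha+28\sqrt L+R/2$, that is,
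$$R\le2\sqrt J\|Z\|_\alpha+56\sqrt L .$$
Finally, $V$ is a conditional expectation of $((D_i-\lambda_i)/\sqrt{\lambda_i})_i$. So (7) and (8) give $\|V\|_\alpha\le3R+28\sqrt L+R/2$. ∎

**Proof of Theorem 2.1.** We may assume that $X$ has finite variances, as (a) and (b) are otherwise trivial.

(a) By Proposition 3.5, some $i$ satisfies $\lambda_i^2\le114(2\sigma_i+1)^2\operatorname{Var}D_i$. For this part, choose the unit of time so that $\Gamma_i=1$. Lemma 3.8, (6) and (7), applied to species $i$ alone, give $(\operatorname{Var}D_i)^{1/2}\le3\sigma_i+6\sqrt{\lambda_i}$. Thus $s=\sigma_i/\sqrt{\lambda_i}$ satisfies
$$1\le11(2s+\lambda_i^{-1/2})(3s+6).$$
If $\lambda_i$ exceeds a large absolute constant, then $s$ is bounded below by a positive absolute constant. This is the claim.

(b) Let $\alpha=e^{-KJr^2}$, where $K\ge1$ is an absolute constant to be chosen. Then $L\le2KJr^2$. Put $\eta=400\sqrt{KJ}\,r$. If $c$ is small enough in terms of $K$, then $L\le\lambda_*/1600$ and $\eta\le\sqrt{\lambda_*}/2$.

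Suppose that $\|Z\|_\alpha\le2r$. Proposition 3.9 gives $\|V\|_\alpha\le\eta$, and Proposition 3.7 then gives
$$KJr^2-\log2\le156\cdot800\sqrt{KJ}\,r^2 .$$
Since $J,r\ge1$, this is false if $K$ is large enough. Hence $\|Z\|_\alpha>2r$, and (3) yields $\mathbb E[|Z|^2;|Z|>r]\ge3r^2\alpha\ge e^{-KJr^2}$.

(c) Take $r^2=\Theta\delta^2n$, which lies in the range of (b) for large $n$. As $|Z|^2\le\Theta\chi^2$, the Cauchy–Schwarz inequality gives
$$\mathbb P(\chi^2>\delta^2n)\ge\mathbb P(|Z|>r)\ge\frac{e^{-2KJr^2}}{\Theta^2\,\mathbb E\chi^4}.$$
Since $\mathbb E\chi^4\le e^{o(n)}$, the proof is complete. ∎

## 4 Proof of Noise Suppression in Loops and Rings

The network for Theorem 2.2 makes the pair of copy numbers rotate rapidly about its mean. At high frequencies, a queue damps disturbances at rate $h_0$ rather than $1/\tau$, and this is the source of the gain. Strong antisymmetric coupling is used in a related way to accelerate Gaussian diffusions in [8]. We first show that the rates almost never leave their linear range, and then analyse the linear system. We need the following result.

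**Theorem 4.1** (Brown [4]). *If $F$ has a non-increasing hazard rate, then its renewal density has a non-increasing version on $(0,\infty)$.*

Let $F$ be as in Theorem 2.2. Then $u$ decreases from $h_0$ to $1/\tau$. So $u(a)=1/\tau+k((a,\infty))$ for a positive measure $k$ with $\int\min\{a,1\}\,k(da)<\infty$. With $G$ the transform of $\bar F$, it follows that
$$\frac1{G(s)}=s+s\hat u(s)=s+\frac1\tau+\int(1-e^{-sa})\,k(da).\tag{9}$$

Fix $\kappa>0$ and $0<\varepsilon<1/2$. Let $\lambda=n/\tau$, and let $\varphi(t)$ be $\kappa t$ truncated to $[-\varepsilon\lambda,\varepsilon\lambda]$. The rates are
$$f_1=\lambda+\varphi(X_2-n),\qquad f_2=\lambda-\varphi(X_1-n).$$
The network can be constructed by thinning two stationary $M/G/\infty$ queues with arrival rate $2\lambda$. These are simultaneously empty at arbitrarily early times, and starting from such times gives a stationary version.

Identify $\mathbb R^2$ with $\mathbb C$, with inner product $\langle\cdot,\cdot\rangle$, and let $\varphi$ act on each coordinate. Put $x=(X_1-n)+\mathrm i(X_2-n)$. The deviation of the rates from $\lambda$ is then $q=-\mathrm i\varphi(x)$, and
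$$x=w+\xi,\qquad w=\bar F*q.\tag{10}$$
Here $\xi$ is the stationary process with $\xi(0)=M_1(\psi)+\mathrm iM_2(\psi)$ for $\psi(a,y)=\mathbf 1\{a<y\}$.

More generally, let $\zeta=M_1(\psi)+\mathrm iM_2(\psi)$ for a bounded, integrable complex kernel $\psi$, and put $v=\int F(|\psi|^2)\,da$. The rates are at most $(1+\varepsilon)\lambda$. So (6) gives, for every unit vector $\omega$ and $\theta>0$,
$$\mathbb E\langle\omega,\zeta\rangle^2\le(1+\varepsilon)\lambda v,\qquad \log\mathbb Ee^{\theta\langle\omega,\zeta\rangle}\le\tfrac12(1+\varepsilon)\lambda v\,\theta^2e^{\theta\sup|\psi|}.\tag{11}$$

The convexity argument in the next lemma is a stochastic form of the stability criterion of Zames and Falb [17].

**Lemma 4.2.** *Let $\Delta=q+\mathrm i\kappa x$. There is $c_1>0$, depending on $F,\kappa,\varepsilon$, such that $\mathbb E|\Delta|^2\le e^{-c_1n}$ for all large $n$.*

*Proof.* The process $w$ is stationary and Lipschitz, with $|w_j|\le\varepsilon\lambda\tau$ and $w'=q-g*q$. Multiplying (9) by $G$ shows that $g=\bar F/\tau+\int(\bar F-\bar F(\cdot-a))\,k(da)$ in $L^1$. Convolving with $q$ gives
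$$q(t)=w'(t)+\frac{w(t)}\tau+\int\big(w(t)-w(t-a)\big)\,k(da).\tag{12}$$

Let $H(w)=\sum_{j=1}^2\int_0^{w_j}\varphi$ and $\beta=\varepsilon^2\lambda^2/(16\kappa)$. The function $\Psi=(H-\beta)_+^2$ is convex and continuously differentiable, with $\nabla\Psi=2(H-\beta)_+\varphi(w)$. Take the inner product of (12) with $\nabla\Psi(w(t))$, and then take expectations. The term involving $w'$ vanishes by stationarity. The integral term is non-negative, since by convexity
$$\mathbb E\langle\nabla\Psi(w(t)),w(t)-w(t-a)\rangle\ge\mathbb E\Psi(w(t))-\mathbb E\Psi(w(t-a))=0 .$$
Moreover, $\langle\varphi(w),w\rangle\ge H(w)$, and
$$\langle\varphi(w),q\rangle=\big\langle\varphi(w),-\mathrm i(\varphi(x)-\varphi(w))\big\rangle\le2\kappa\lambda|\xi| .$$
It follows that $\beta\,\mathbb E(H-\beta)_+\le2\tau\kappa\lambda\,\mathbb E[(H-\beta)_+|\xi|]$. Split the last expectation at $|\xi|=\xi_0:=\beta/(4\tau\kappa\lambda)$, and use $H\le2\tau\lambda^2$, to get
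$$\tfrac12\beta\,\mathbb E(H-\beta)_+\le4\tau^2\kappa\lambda^3\,\mathbb E\big[|\xi|;|\xi|>\xi_0\big].$$
As $\xi_0$ is proportional to $n$, the right-hand side is exponentially small in $n$ by (11).

If $\Delta\ne0$, then $|x_j|>\varepsilon\lambda/\kappa$ for some $j$. Then either $|\xi|>\varepsilon\lambda/(2\kappa)$, or $|w_j|>\varepsilon\lambda/(2\kappa)$ and hence $H>2\beta$. So $\mathbb P(\Delta\ne0)$ is exponentially small. Since $|\Delta|\le\kappa|x|$ and $\mathbb E|x|^4=O(n^4)$, the Cauchy–Schwarz inequality completes the proof. ∎

By (9), $\operatorname{Re}(1/G(s))\ge1/\tau$ for $\operatorname{Re}s\ge0$, so $1+\mathrm i\kappa G$ has no zeros there. By Theorem 3.2, there is $R\in L^1(\mathbb R_+)$ with $\hat R=G/(1+\mathrm i\kappa G)$. As $R=\bar F-\mathrm i\kappa R*\bar F$, it is bounded and continuous on $[0,\infty)$, with $R(0)=1$. Substituting $q=-\mathrm i\kappa x+\Delta$ in (10) and solving for $x$ gives
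$$x=\zeta+R*\Delta,\qquad \zeta=\xi-\mathrm i\kappa R*\xi.\tag{13}$$
The variable $\zeta(0)$ is of the form covered by (11), with $\psi(\cdot,y)=\mathbf 1_{[0,y)}-\mathrm i\kappa R*\mathbf 1_{[0,y)}$. By Plancherel's theorem, the corresponding value of $v$ is
$$v(\kappa)=\frac1\pi\int_{\mathbb R}\frac{1-\operatorname{Re}\hat g(\mathrm i\omega)}{\omega^2\,|1+\mathrm i\kappa G(\mathrm i\omega)|^2}\,d\omega .$$

**Lemma 4.3.** *As $\kappa\to\infty$, $v(\kappa)\to1/h_0$.*

*Proof.* All transforms are evaluated at $\mathrm i\omega$. Put
$$\mu(\omega)=\frac{1-\operatorname{Re}\hat g}{|1-\hat g|^2},\qquad \gamma(\omega)=\operatorname{Re}\frac1G=\frac{\int_0^\infty(1-\cos\omega a)(-g'(a))\,da}{|1-\hat g|^2}.$$
The last expression follows from an integration by parts. The function $-g'$ is non-negative, with integral $h_0$. By the Riemann–Lebesgue lemma, $\mu\to1$ and $\gamma\to h_0$ as $|\omega|\to\infty$. (If $h_0=\infty$, first restrict the integral to $a>a_0$, and then let $a_0\to0$.)

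We have $v(\kappa)=\pi^{-1}\int\mu|\hat R|^2d\omega$. Also, $\operatorname{Re}\hat R=\gamma|\hat R|^2\ge0$, so Fourier inversion for the Hermitian extension of $R$ gives
$$\frac1\pi\int\gamma|\hat R|^2d\omega=R(0)=1 .$$
On bounded sets, $\mu$ and $\gamma$ are integrable, and $\hat R=(1/G+\mathrm i\kappa)^{-1}$ tends to zero uniformly as $\kappa\to\infty$. So bounded sets contribute $o(1)$ to both integrals. Since $\mu/\gamma\to1/h_0$ at infinity, the lemma follows. ∎

**Proof of Theorem 2.2.** Choose $\kappa$ and $\varepsilon$ such that $(1+\varepsilon)v(\kappa)<(1-2\varepsilon)^2\tau b$. By (13) and Lemma 4.2, $m_j=n+o(1)$. The rates are $O(n)$, so the networks form a scaling family. The first bound in (11) gives $\operatorname{Var}X_j\le bn$ for large $n$.

If $\chi^2>\delta^2n$ and $n$ is large, then either $|R*\Delta|>\varepsilon\delta n/2$ or $|\zeta|>(1-\varepsilon)\delta n$. The first event has probability $O(e^{-c_1n})$. On the second, $\langle\omega,\zeta\rangle>(1-2\varepsilon)\delta n$ for some $\omega$ in a fixed finite set of unit vectors. For small $\delta$, the second bound in (11), with $\theta=\delta/((1-2\varepsilon)b)$, shows that each such event has probability at most $e^{-n\delta^2/(2b)}$. It remains only to take $\delta$ so small that $\delta^2/(2b)<c_1$. ∎

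**Proof of Corollary 2.3.** Theorem 2.2 gives $v^*\le1/(\tau h_0)$ and $e^*\ge\tau h_0$. This is all that is claimed if $h_0=\infty$. Otherwise A3 holds, and Theorem 4.1 gives $\Gamma=2h_0-1/\tau\le2h_0$. The other two bounds then follow from Theorem 2.1 with $J=1$. ∎

We now turn to rings. The idea is that a fast intermediate species can tell a birth from a death, because it passes through the same values at different speeds on the way up and on the way down. As in the counterexample for bursts in [2], we expand in a weak coupling parameter.

**Proof of Theorem 2.4.** Call the species $A,Y,B,W$, in cyclic order. Let $A$ and $B$ have mean lifetime 1, and let $Y$ and $W$ have mean lifetime $1/\nu$. Fix a continuous function $\varphi:\mathbb R\to[0,1]$, not identically zero, with compact support in $(\frac12,1)$. Write $\varphi_Y=\varphi(Y/K)$ and $\varphi_W=\varphi(W/K)$. For $0\le\varepsilon<\lambda$, the rates are
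$$f_A=\lambda+\varepsilon\varphi_W,\qquad f_Y=\nu KA,\qquad f_B=\lambda-\varepsilon\varphi_Y,\qquad f_W=\nu KB .$$
We let $\varepsilon\to0$, $\lambda\to0$, $K\to\infty$ and $\nu\to\infty$, in that order.

This Markov chain is dominated by two linear tandems with input rate $2\lambda$. It therefore has a unique stationary law, with all moments bounded uniformly in $\varepsilon$. By tightness and uniqueness, this law is continuous at $\varepsilon=0$, where $(A,Y)$ and $(B,W)$ are independent and identically distributed. We write $\mathbb E_\varepsilon$ for the stationary expectation.

*Step 1: $\varepsilon\to0$.* Let $P_t$ be the semigroup of $(B,W)$ when $\varepsilon=0$. Put
$$\bar\varphi=\mathbb E_0\varphi_W,\qquad \Psi=\int_0^\infty e^{-t}P_t(\varphi_W-\bar\varphi)\,dt,\qquad \nabla\Psi=\Psi(B+1,W)-\Psi(B,W).$$
The function $\Psi$ is bounded, and the generator for $\varepsilon=0$ maps $(A-\lambda)\Psi$ to $-(A-\lambda)(\varphi_W-\bar\varphi)$. Stationarity of $(A-\lambda)\Psi$ therefore gives
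$$\mathbb E_\varepsilon[(A-\lambda)(\varphi_W-\bar\varphi)]=\varepsilon\,\mathbb E_\varepsilon[\varphi_W\Psi-(A-\lambda)\varphi_Y\nabla\Psi].$$
Stationarity of $A$ and $A^2$ gives $\mathbb E_\varepsilon A=\lambda+O(\varepsilon)$ and $\operatorname{Var}A-\mathbb E_\varepsilon A=\varepsilon\operatorname{Cov}(\varphi_W,A)$. Hence
$$\operatorname{Var}A-\mathbb E_\varepsilon A=\varepsilon^2Q+o(\varepsilon^2),\qquad Q=\mathbb E_0[\varphi_W\Psi]-\mathbb E_0[(A-\lambda)\varphi_Y]\;\mathbb E_0[\nabla\Psi].$$
Exchanging the two pairs replaces $\varepsilon$ by $-\varepsilon$, so $B$ has the same expansion. It suffices to find parameters for which $Q<0$.

*Step 2: $\lambda\to0$.* When $\varepsilon=0$, the process $(A,Y)$ is a superposition of independent clusters that start at rate $\lambda$. A cluster consists of one molecule of $A$, with a standard exponential lifetime $S$, and the molecules of $Y$ that it produces. Let $y(t)$ count the latter at age $t$, and put $\rho(t)=\varphi(y(t)/K)$.

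The number of clusters present at one or both of two given times is Poisson, with mean $O(\lambda)$ uniformly in those times. So, in the first two expectations defining $Q$, configurations of two or more clusters contribute $O(\lambda^2)$, as do products of means. In $\mathbb E_0[\nabla\Psi]$, the cluster of the added molecule is alone with probability $1-O(\lambda)$. Hence $Q/\lambda$ converges to
$$Q_0=\frac12\,\mathbb E\iint e^{-|t-s|}\rho(s)\rho(t)\,ds\,dt-\mathbb E\Big[\int_0^S\rho(t)\,dt\Big]\,\mathbb E\Big[\int_0^\infty e^{-t}\rho(t)\,dt\Big].$$

*Step 3: $K\to\infty$ and $\nu\to\infty$.* Given $S$, the variable $y(t)$ is Poisson with mean $K\bar y(t)$, where
$$\bar y(t)=1-e^{-\nu t}\quad(t\le S),\qquad \bar y(t)=\bar y(S)e^{-\nu(t-S)}\quad(t>S).$$
We have $\mathbb E[\rho(t)\mid S]\le2\bar y(t)$ and $\int\bar y=S$. By dominated convergence, as $K\to\infty$ we may replace $\rho$ by $\varphi(\bar y)$ in $Q_0$.

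The measure $\nu\varphi(\bar y(t))\,dt$ has mass at most $p_++p_-$, where
$$p_+=\int\frac{\varphi(y)}{1-y}\,dy,\qquad p_-=\int\frac{\varphi(y)}y\,dy .$$
As $\nu\to\infty$, its restriction to $[0,S]$ converges to $p_+\delta_0$, and the remainder converges to $p_-\delta_S$. Since $\mathbb Ee^{-S}=\frac12$, bounded convergence gives
$$\nu^2Q_0\to\tfrac12(p_+^2+p_-^2+p_+p_-)-p_+\big(p_++\tfrac12p_-\big)=\tfrac12(p_-^2-p_+^2).$$
On the support of $\varphi$ we have $y>1-y$, so $p_+>p_->0$ and the limit is negative. Thus $A$ and $B$ are both sub-Poissonian for suitable $\nu,K,\lambda$ and $\varepsilon$. ∎
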